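\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ain}{A_{\rm in}}
\newcommand{\Aout}{A_{\rm out}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The high frequency growth rate of ZND detonations\\ with arbitrary profile}
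\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral stability of a strong ZND detonation is decided by the zeros of Erpenbeck's function $V(\tau,\eps)$, where $\eps$ is the transverse wavenumber. For large $\eps$, Lafitte, Williams and Zumbrun proved Erpenbeck's sufficient condition for instability for profiles along which $c_0^2-u^2$ increases or has a single maximum, with certain frequency directions excluded. They later proved stability, uniformly in direction, when $c_0^2-u^2$ decreases. Both results assume analyticity.

In this paper we remove the restrictions on the shape of the profile and on the direction. For every analytic profile with a uniformly stable leading shock, the largest growth rate at wavenumber $\eps$ converges as $\eps\to\infty$, and we give the limit explicitly in terms of trapped acoustic rays and critical points of $c_0^2-u^2$. The strict form of the resulting stability condition excludes all large zeros in the closed half plane $\Re\tau\ge0$, even for $C^\infty$ profiles. As an application we determine, apart from a borderline curve of parameters, when an ideal gas detonation with small heat release is stable at all multidimensional frequencies.
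\end{abstract}

\tableofcontents

\section{Introduction}

In the Zeldovich--von Neumann--D\"oring (ZND) model \eqref{ZND} a gas obeys the compressible Euler equations while a reactant, of mass fraction $\lambda$, burns at a finite rate. A steady \emph{strong detonation} consists of a constant supersonic state in $x<0$, a shock at $x=0$, and a subsonic reaction zone $x>0$ in which the profile $w(x)=(v,u,0,S,\lambda)$ tends to equilibrium. Here $v$ is specific volume, $u>0$ is normal velocity, the third entry is transverse velocity, and $S$ is entropy. With $p(v,S,\lambda)$ the pressure, we set
\[
c_0^2=-v^2p_v,\qquad \kappa=u/c_0,\qquad \eta=1-\kappa^2,\qquad m=u/v,\qquad Q=c_0^2-u^2 .
\]
The mass flux $m$ is constant. Subscripts $\pm$ on flow variables mean evaluation at $x=0\pm$.

Perturbations with time dependence $e^{\tau t}$ and transverse wavenumber $\eps\ge0$ lead to the linear system and transposed system
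\begin{equation}\label{sys}
A_x\phi_x+(\tau+i\eps A_y+B)\phi=0,\qquad
\theta_x=\cG\theta,\quad \cG=\{A_x^{-1}(\tau+i\eps A_y+B)\}^t ,
\end{equation}
with coefficients given in \eqref{coef}. Erpenbeck \cite{Er1} showed that growing modes correspond to zeros in $\Re\tau>0$ of a stability function. In the form obtained in \cite{CJLW}, this is
\begin{equation}\label{V}
V(\tau,\eps)=\theta(0)\cdot\big(w_x(0+)-\tau h_t-i\eps h_y\big),
\end{equation}
where $\theta$ is the decaying solution of \eqref{sys} and $h_t,h_y$ are the jump vectors \eqref{jump}. With $\zeta=\tau/\eps$, the principal part of $\cG$ has eigenvalues $\eps\mu_j$, where
\begin{equation}\label{mu}
\mu_{1}=-\frac{u\zeta+c_0s}{Q},\quad \mu_{2}=-\frac{u\zeta-c_0s}{Q},\quad
\mu_3=\mu_4=\mu_5=\frac{\zeta}{u},\qquad s=\sqrt{\zeta^2+Q}.
\end{equation}
The root has positive real part for $\Re\zeta>0$ and is extended by continuity; it satisfies $\Re s\ge\Re\zeta$. For $\zeta=i\omega$ the two acoustic eigenvalues meet at the \emph{turning points} $Q(x)=\omega^2$.

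Erpenbeck \cite{Er3} studied the limit $\eps\to\infty$ when $Q$ increases (type I), decreases (type D), or has one interior maximum (type M). His main conclusions were proved, for analytic profiles, by Lafitte, Williams and Zumbrun \cite[Theorem 5.2]{LWZ1}. For types I and M that theorem gives an inequality which produces unstable zeros near a given direction $\zeta=i\omega$, while the reverse inequality excludes zeros with $\tau-i\omega\eps$ bounded. It omits the directions whose turning point is at the shock, at infinity, or at the maximum. It is also not uniform as $\zeta$ approaches a turning direction or infinity, so it does not prove high frequency stability of any profile. The same authors obtained such a result for analytic profiles of type D in \cite{LWZ2}, by exact block diagonalization in the complex domain and comparison with the Airy and Bessel equations. As far as we know, no uniform stability theorem has been proved for any other type, and the limit of the largest growth rate has not been determined.

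Here we treat all shapes and all directions together. We decouple the acoustic part of \eqref{sys} only up to a high power of $1/\eps$, and we exclude zeros by energy identities and compactness on the real axis. Exact decoupling, which can fail for $C^\infty$ coefficients \cite{LWZ3}, is never needed.

\subsection{Assumptions}

The following assumptions hold throughout.

\begin{ass}\label{thermo}
The pressure $p$, temperature $T>0$, free energy increment $\Delta F$ and rate $r$ are $C^\infty$ functions of $(v,S,\lambda)$, with $p_v<0$, $r|_{\lambda=0}=0$ and $r_\lambda<0$.
\end{ass}

\begin{ass}\label{profile}
The profile converges as $x\to\infty$, and $0<\kappa<1$ on $[0,\infty]$. Moreover $\lambda_+>0$ and $u_->u_+$.
\end{ass}

The profile equations say that $p+m^2v$ is constant, $dS/d\lambda=-\Delta F/T$, and $u\lambda_x=r$. Hence $w$ is a smooth function of $\lambda\in[0,\lambda_+]$, and $\lambda\asymp e^{-\beta x}$ with $\beta=-(r_\lambda/u)(\infty)>0$.

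\begin{ass}\label{vN}
The shock at $x=0$ is uniformly stable as a gas dynamical shock in the sense of \cite{M}. That is, the function $L_1$ in \eqref{L} has no zero in $\Re\zeta\ge0$, and $\lim_{\zeta\to\infty}L_1/\zeta^2\neq0$.
\end{ass}

This holds for all shocks in an ideal polytropic gas \cite{Er4,M}.

\subsection{Main results}

Let $\Phi=-r\Delta F/T$. We introduce a new coordinate and an acoustic amplification rate,
\begin{equation}\label{Xa}
X=\int_0^x\frac{c_0}{Q}\,dx,\qquad a=\frac{p_S\Phi_v+p_\lambda r_v}{2p_v}=O(\lambda).
\end{equation}
\emph{From now on a prime means $d/dX$.} For $\omega>0$ put $k=(\omega^2-Q)^{1/2}$ where this is real. For $\omega^2\ge Q(0)$, the impedance and the reflection coefficient of the shock are
\begin{equation}\label{Z}
Z(\omega)=\frac{\kappa_+(u_+u_-+\omega^2)}{\omega\,[(\ell_+-1)(\omega^2+u_+^2)-u_+(u_--u_+)]},\qquad
\cR(\omega)=\frac{1-k(0)Z}{1+k(0)Z},
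\end{equation}
with $\ell_+$ as in \eqref{jump}. We check in section \ref{appV} that $0<Z<\infty$.

\begin{defn}\label{rates}
a) Call $\omega>0$ \emph{regular} if $\omega^2$ differs from $Q(0)$, from $Q(\infty)$ and from all critical values of $Q$. Regular values are dense, by Sard's theorem. A \emph{closed ray} is a bounded component $I$ of $\{X\ge0:Q<\omega^2\}$ with $\omega$ regular. Writing $dt=2\omega\,dX/k$, its period and gain are
\[
t_I=\int_I dt,\qquad
G_I=\int_I a\,dt+\begin{cases}\log|\cR(\omega)|,&0\in I,\\ 0,&0\notin I.\end{cases}
\]

b) A critical point $X_c\in[0,\infty)$ of $Q$ is a \emph{top} if $Q''(X_c)<0$, \emph{degenerate} if $Q''(X_c)=0$, and \emph{flat} if all derivatives of $Q$ vanish there. Put $\Lambda=(|Q''|/2Q)^{1/2}(X_c)$ at a top and $\Lambda=0$ at other critical points, and
\[
\Gamma(X_c)=a(X_c)-\tfrac12\Lambda\ \text{ if }X_c>0,\qquad
\Gamma(X_c)=a(0)-\tfrac32\Lambda\ \text{ if }X_c=0 .
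\]
\end{defn}

Let $g(\eps)$ be the supremum of $\Re\tau$ over the zeros of $V(\cdot,\eps)$ in $\Re\tau>0$, with $g(\eps)=0$ if there are none. Our main result, Theorem \ref{main}, gives the formula
\begin{equation}\label{formula}
\lim_{\eps\to\infty}g(\eps)=\Gamma:=\max\Big\{0,\ \sup_I\frac{G_I}{t_I},\ \sup_{X_c}\Gamma(X_c)\Big\}.
\end{equation}
It holds whenever $Q$ is constant or has no flat critical point, and so for every analytic profile. The upper bound holds for every $C^\infty$ profile.

By \eqref{formula}, high frequency stability requires $G_I\le0$ and $\Gamma(X_c)\le0$. Theorem \ref{main} also shows that the following strict form of these inequalities is sufficient:
\begin{equation}\label{strict}
G_I\le-c\int_I\lambda\,dt\ \text{ for all }I,\qquad
\Gamma(X_c)<0\ \text{ for all }X_c,\qquad \frac{dQ}{d\lambda}\Big|_{\lambda=0}\ne0,
\end{equation}
for some $c>0$. Under \eqref{strict}, $V$ has no zeros with $\Re\tau\ge0$ and $|\tau|+\eps$ large. The last condition is the analogue of the second at equilibrium, where a critical point would have rate $a(\infty)=0$.

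Finally, Theorem \ref{smallq} concerns an ideal gas with an Arrhenius rate, adiabatic exponent $\gamma$, shock Mach number $M$, activation energy $E$ and heat release $q$. If
\begin{equation}\label{threshold}
(2-\gamma)M^2>3\qquad\text{and}\qquad
\frac{E}{RT_+}>1+\frac{(2M^2-1)\big((2-\gamma)M^2-3\big)}{(\gamma-1)(M^2-1)},
\end{equation}
the detonation is unstable however small $q>0$ is. If either inequality is strictly reversed, then for small $q$ it is stable at \emph{all} frequencies.

\subsection{Discussion and open problems}

For a ray that meets the shock, $G_I>0$ is Erpenbeck's instability condition (Remark \ref{compare}). Formula \eqref{formula} shows that the only other sources of a positive limiting growth rate are rays trapped away from the shock and critical points. A type D profile has neither closed rays nor critical points. Thus, when $dQ/d\lambda\ne0$ at equilibrium, we recover the theorem of \cite{LWZ2} without analyticity.

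The multidimensional small heat release problem was posed in \cite[\S1.3]{LWZ1}; the one-dimensional case was solved in \cite{Z1}. We know of no earlier proof that a ZND detonation with $q>0$ is stable at all multidimensional frequencies. The formal expansion of Short and Stewart \cite{SS} predicts stability at finite overdrive, and in the range \eqref{threshold} that prediction cannot hold uniformly in the wavenumber. The unstable half of Theorem \ref{smallq} is in substance an evaluation of Erpenbeck's condition. The new part is the converse.

Several ideas come from elsewhere. Acoustic rays trapped in a reaction zone go back to Barthel and Strehlow \cite{BS}. Bounding spectra by averages along rays, and arguing by contradiction with limit measures, are familiar from the work of Lebeau \cite{Le} and Burq \cite{Bu}. The shift $\Lambda/2$ is that of barrier top resonances \cite{BCD}, whose interaction with returning trajectories is studied for Schr\"odinger operators in \cite{BFRZ}. Section \ref{degenerate} is in the spirit of Sj\"ostrand's derivation of resonances from singularities of a trace \cite{Sj}. Symmetrizers at finite and infinite turning points are used in \cite{Z2} to prove damping estimates.

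Three questions remain open. We do not prove the lower bound in \eqref{formula} for all nonconstant $Q$ with flat critical points. When $\Gamma=0$ but \eqref{strict} fails, we prove $g(\eps)\to0$ but do not decide whether $g$ eventually vanishes. And Theorem \ref{smallq} fixes $M$, so it does not cover the high overdrive limit.

\section{Exact decaying solutions and the acoustic equation}

\subsection{Construction of exact solutions}\label{exact}

At $\lambda=0$ only the fifth column of $B$ is nonzero. So $\cG_\infty=\cG(\infty)$ is block lower triangular, with eigenvalues $\eps\mu_1,\eps\mu_2,\tau/u,\tau/u,\tau/u+\beta$. For $\Re\tau\ge0$ the first has the least real part. Let $\hat T_1=\eps T_1/|(\tau,\eps)|$, with $T_1$ as in \eqref{T}, and let $\theta_\infty$ be the eigenvector for $\eps\mu_1$ whose first four entries are those of $\hat T_1(\infty)$. The \emph{decaying solution} is $\theta=e^{\eps\mu_1(\infty)x}\tilde\theta$, where
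\begin{equation}\label{volterra}
\tilde\theta(x)=\theta_\infty-\int_x^\infty e^{(\cG_\infty-\eps\mu_1(\infty))(x-x_1)}(\cG-\cG_\infty)\tilde\theta(x_1)\,dx_1 .
\end{equation}
For bounded frequencies the kernel is $O((1+x_1-x)^4\lambda(x_1))$. Hence there is a unique bounded solution, and $\tilde\theta=\theta_\infty+O(\lambda)$. It is continuous in parameters and in the polar coordinates of $(\tau,\eps)$, down to radius zero. Up to a scalar factor it is analytic in $\Re\tau>0$.

Complex conjugation, combined with a change of sign of the third component, shows that the zeros of $V$ are symmetric under $\tau\mapsto\bar\tau$. We therefore take $\Im\tau\ge0$.

The next lemma is the usual repeated diagonalization; compare \cite{LWZ3}.

\begin{lem}\label{block}
Let $\cA(\lambda,h)$ be smooth, with $\cA(\lambda,0)$ block diagonal and the spectra of the blocks disjoint. For each $N$ and small $h$, a smooth conjugator $I+O(h)$ reduces $h\theta_x=\cA\theta$ to a system whose off-diagonal blocks are $O(h^N\lambda)$. The diagonal blocks change by $O(h^2)$, and at $\lambda=0$ the new matrix is similar to $\cA(0,h)$. Smooth or analytic dependence on parameters is preserved.

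If the first block subspace is invariant under $\cA$ for all $\lambda$, the conjugator is the identity on it.
\end{lem}

\begin{proof}
Let $\Pi_j(\lambda,h)$ be the spectral projections of $\cA$ that continue the coordinate projections $\Pi_j^0$, and put $\cU=\sum\Pi_j\Pi_j^0$. Then $\cU^{-1}\cA\,\cU$ is block diagonal. If the off-diagonal part of $\cA$ is $O(h^n)$, then $\cU-I$ is $O(h^n)$ and its diagonal blocks are $O(h^{2n})$. The change of variables adds the term $-h\,\cU^{-1}\cU_\lambda\lambda_x=O(h^{n+1}\lambda)$, and we iterate. In the invariant case $\Pi_1\Pi_1^0=\Pi_1^0$ at each step.
\end{proof}

\begin{prop}\label{noturn}
Consider a sequence with $\Re\tau\ge0$, $|(\tau,\eps)|\to\infty$ and $\zeta\to\zeta_0$. Suppose that $\zeta_0=\infty$, or that $\zeta_0^2+Q\neq0$ on $[x_0,\infty]$. Then, up to a constant factor,
\[
\theta=b(x)\exp\Big(\int_{x_0}^x\eps\mu_1\,dx\Big)\big(\hat T_1+o(1)\big),\qquad C^{-1}\le|b|\le C,
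\]
uniformly on $[x_0,\infty)$. If $x_0=0$, then $V\ne0$ eventually. The profile may vary along the sequence within a smooth family, provided the hypothesis holds for the limiting profile.
\end{prop}

\begin{proof}
This is essentially \cite[Theorem 2.1]{LWZ1}. We may assume that the direction of $(\tau,\eps)$ converges. Put $h=|(\tau,\eps)|^{-1}$. Since $\eps\mu_1$ is separated from the other eigenvalues by $c/h$, Lemma \ref{block} gives
\[
\partial_x\theta_1=(\eps\mu_1+O(\lambda))\theta_1+O(h\lambda)\theta_\perp,\qquad
\partial_x\theta_\perp=\cG_\perp\theta_\perp+O(h\lambda)\theta_1 .
\]
We claim that the propagator of $\cG_\perp-\eps\mu_1$ from $x_1$ back to $x\le x_1$ has norm at most
\begin{equation}\label{prop}
C(\lambda(x)/\lambda(x_1))^{1/4}.
\end{equation}
If $\lim h\Re\tau>0$, the spectrum of $h(\cG_\perp-\eps\mu_1)$ has real part at least $c$, and a Lyapunov inner product depending smoothly on $\lambda$ gives the claim.

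Otherwise $\eps\mu_2$ and $\eps\mu_3$ are also separated. We may then take $\cG_\perp$, modulo $O(\lambda)$, to consist of the blocks $\eps\mu_2$ and $\tau/u+\cC_\infty$. Here $\cC_\infty$ is bounded, independent of $x$, and has spectrum $\{0,\beta\}$. The claim follows from $\Re\mu_j\ge\Re\mu_1$ and Gronwall's inequality.

Integrating both equations from infinity now gives $\theta_\perp=O(h)\theta_1$ and the stated formula. The nonvanishing of $V$ follows from \eqref{V} and Assumption \ref{vN}.
\end{proof}

\subsection{Reduction to a scalar equation}

From now on $h=1/\eps$.

\begin{prop}\label{normal}
Fix $\omega>0$ and $N\ge10$. For $\zeta$ near $i\omega$ and $h$ small there is a change of variables
\[
(Y,\xi)=\exp\Big(\tau\int_0^x\frac uQ\,dx\Big)\,\cU(\lambda,\zeta,h)\,\theta,\qquad Y\in\mathbb C^2,\ \xi\in\mathbb C^3,
\]
with $\cU^{\pm1}$ smooth, and analytic in $\zeta$, which has the following properties.

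a) We have $Y=(\psi,h\psi')$ and
\begin{equation}\label{scalar}
h^2\psi''=P\psi+f,\qquad \xi'=(\tau/\kappa+\cC)\xi+f_1,\qquad
P=\zeta^2+Q-2h\zeta a+h^2\lambda P_2 .
\end{equation}
Here $P_2$ and $\cC$ are smooth in $(\lambda,\zeta,h)$, and $f,f_1$ are linear in $(Y,\xi)$ with coefficients $O(h^N\lambda)$.

b) Up to a nonvanishing factor, $V$ is a linear functional of $(Y,\xi)(0)$, analytic in $\zeta$, of the form
\begin{equation}\label{bc}
\cV=b_1(\zeta)\psi(0)+b_2(\zeta)h\psi'(0)+O\big(h|Y(0)|+|\xi(0)|\big).
\end{equation}
At $\zeta=i\omega$ we have $b_1-s(0)b_2\ne0$. If $\omega^2\ge Q(0)$, then also $b_1\ne0$ and $b_2/b_1=iZ(\omega)$.

c) For $\Re\tau\ge0$, the decaying solution is a multiple of $e^{-s_\infty X/h}\big((1,-s_\infty,0)+O(\lambda)\big)$ as $X\to\infty$, where $s_\infty=s(\infty)$. It satisfies
\begin{equation}\label{xi}
|\xi(X)|\le Ch^N\Big(\int_X^\infty\lambda|Y|^2\Big)^{1/2}.
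\end{equation}
\end{prop}

\begin{proof}
\textbf{1.} In section \ref{appcoef} we give variables in which the principal part of \eqref{sys} splits into a $2\times2$ acoustic block and $(\zeta/u)I_3$. The spectra are disjoint, because $\mu_3-\mu_{1,2}=(\zeta\pm\kappa s)/\eta u$ and $\zeta^2-\kappa^2s^2=\eta(\zeta^2-u^2)\ne0$. Apply Lemma \ref{block} with $N+1$.

The trace of the acoustic block is $-2\zeta u/Q+O(h\lambda)$. We remove it by the stated exponential times a smooth function of $\lambda$. One off-diagonal entry does not vanish, so a diagonal conjugation of determinant one brings the block, in the variable $X$, to the form
\[
\begin{pmatrix}hd&1\\ \tilde P&-hd\end{pmatrix},\qquad \tilde P=\zeta^2+Q-2h\zeta a+O(h^2).
\]
The value of $\tilde P$ comes from \eqref{product}. Call the first component $\psi$, and replace the second by $h\psi'$. This gives \eqref{scalar} with $P=\tilde P+h^2(d^2+d')$. At $\lambda=0$ the eigenvalues of the block are exactly $\pm s$, so the remainder in $P$ is divisible by $\lambda$. Part (b) is computed at the end of section \ref{appcoef}.

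\textbf{2.} The asymptotics in (c) follow from \eqref{volterra}. The matrix $\cC|_{\lambda=0}$ has nonnegative eigenvalues, so the backward propagator of the $\xi$ equation obeys \eqref{prop}. Integrating from infinity gives $|\xi(X)|\le Ch^N\int_X^\infty\lambda^{3/4}|Y|$, which implies \eqref{xi}.
\end{proof}

\section{Energy estimates near turning points}

In this section and the next we consider sequences, with the index suppressed, such that
\begin{equation}\label{seq}
h\to0,\qquad \zeta\to i\omega\ \ (\omega>0),\qquad 0\le\Re\tau\to\sigma\in[0,\infty].
\end{equation}
Define
\[
J=\Im(\bar\psi\,h\psi'),\qquad H=|h\psi'|^2-\Re P\,|\psi|^2,\qquad W=\Im P/h,\qquad \varpi=\Re\tau+\lambda .
\]
Then $W=2\Im\zeta\,(\Re\tau-a)+O(h\lambda)$ and $\Re P'=Q'+O(h\lambda)$. Up to errors $O(|f||Y|/h)$, equation \eqref{scalar} gives
\begin{equation}\label{ids}
J'=W|\psi|^2,\qquad H'=-\Re P'\,|\psi|^2+2WJ,\qquad
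h\,\Re(\bar\psi\,h\psi')'=H+2\Re P\,|\psi|^2 .
\end{equation}

\subsection{Estimates at infinity and at the shock}

Let $(Y,\xi)$ be the decaying solution. By \eqref{xi}, for every $L\ge0$,
\begin{equation}\label{err}
\int_L^\infty\big(h^{-1}|f||Y|+\varpi|f|^2\big)\le Ch\int_L^\infty\varpi|Y|^2<\infty .
\end{equation}
On any interval of length $h/\delta$ one has
\[
\int|h\psi'|^2\le C\delta^2\int|\psi|^2+C\delta^{-2}\int|h^2\psi''|^2 .
\]
Since $|\varpi'|\le C\varpi$, we may sum over such intervals. If $|P|\le\delta^2$ on $[L,\infty)$, we get for small $h$
\begin{equation}\label{interp}
\int_L^\infty\varpi|h\psi'|^2\le C\delta^2\int_L^\infty\varpi|\psi|^2 .
\end{equation}

\begin{lem}\label{tail}
The following estimates hold eventually along the sequence.

a) If $\sigma>\sup_{[L,\infty)}a$, then $\int_L^\infty\varpi|Y|^2\le-CJ(L)$.

b) If $\omega^2\ne Q(\infty)$ and $L$ is large, then $\int_L^\infty\varpi|Y|^2\le C|Y(L)|^2$.

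c) If $\omega^2=Q(\infty)$ and $dQ/d\lambda\ne0$ at $\lambda=0$, there is a real constant $\vartheta$ such that, for each large $L$,
\[
\int_L^\infty\varpi|Y|^2\le C(\vartheta H-J)(L).
\]
\end{lem}

\begin{proof}
In (a) we have $\sigma>0$ and $W\ge c\varpi$, so it suffices to integrate the first identity in \eqref{ids}. In (b), Proposition \ref{noturn} and $\Re s\ge\Re\zeta$ give $|Y(X)|\le Ce^{-\Re\tau(X-L)}|Y(L)|$.

For (c), note that $|Q'|\ge c\lambda$ near infinity. Choose $\vartheta$ with the sign of $Q'$ and with $|\vartheta|$ so large that $W+\vartheta\Re P'\ge c\varpi$ there. Up to the errors \eqref{err},
\begin{equation}\label{mult}
(J-\vartheta H)'=(W+\vartheta\Re P')|\psi|^2-2\vartheta WJ .
\end{equation}
For $L$ large, \eqref{interp} holds with $\delta$ as small as we please. As $|W|\le C\varpi$, the integral of the last term is $O(\delta)\int\varpi|\psi|^2$ and can be absorbed.

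It remains to check that $J-\vartheta H\le0$ at infinity. If $\Re s_\infty>0$, then $J,H\to0$. Otherwise $s_\infty=ik_\infty$ with $0\le k_\infty\le\delta$, and $J-\vartheta H$ tends to $-k_\infty(1+2\vartheta k_\infty)\lim|\psi|^2\le0$.
\end{proof}

\begin{lem}\label{shock}
a) If $\omega^2<Q(0)$, then $|Y(0)|\le C|\cV|+Ch^{1/2}\|\lambda^{1/2}Y\|_{L^2}$.

b) If $\sigma>\sup a$, then for any $\omega$ we have $0<|Y(0)|\le C|\cV|$ eventually.
\end{lem}

\begin{proof}
In (a), $\Re s\ge c$ on some interval $[0,2\delta]$. There $\varphi=h\psi'+s\psi$ satisfies $h\varphi'=s\varphi+O(h|Y|)+f$. Integrate back from a point of $[\delta,2\delta]$ at which $|Y|\le C\|\lambda^{1/2}Y\|$. This gives $|\varphi(0)|\le Ch^{1/2}\|\lambda^{1/2}Y\|$. Since $b_1-sb_2\ne0$, (a) follows from \eqref{bc} and \eqref{xi}.

In (b), Lemma \ref{tail}(a) gives $0<\|\lambda^{1/2}Y\|^2\le-CJ(0)\le C|Y(0)|^2$. If $\omega^2<Q(0)$, apply (a). Otherwise write
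\[
0>J(0)=Z|h\psi'(0)|^2+O\big(|\psi+iZh\psi'||Y|\big)(0).
\]
As $Z>0$, this gives $|Y(0)|\le C|\psi+iZh\psi'|(0)$, and we conclude by \eqref{bc}.
\end{proof}

\subsection{Limit measures}

\begin{lem}\label{measure}
Let $\sigma<\infty$. On a relatively open subinterval of $[0,\infty)$, suppose that $\psi$ is bounded in $L^2_{\rm loc}$ and that $f/h\to0$ in $L^2_{\rm loc}$. If the interval contains $0$, suppose also that $\cV=0$ and $\xi(0)\to0$. Along a subsequence $|\psi|^2dX$ converges vaguely to a measure $\fm$ with the following properties, where $W=2\omega(\sigma-a)$.

a) $\fm=0$ on $\{Q>\omega^2\}$.

b) On each component $I$ of $\{Q<\omega^2\}$ the sequence $Y$ is locally bounded, the fluxes $F_\pm=\lim|h\psi'\mp ik\psi|^2/2k$ exist, and
\[
\fm=\frac{F_++F_-}{2k}\,dX,\qquad F_\pm'=\mp\frac Wk F_\pm .
\]

c) At an end of $I$ which is a simple zero of $Q-\omega^2$ we have $F_+=F_-$. If $0\in I$, then $F_+(0)=\cR(\omega)^2F_-(0)$.

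d) Suppose $\fm=0$ on $\{Q<\omega^2\}$. Then $Q'\fm=W\fm=0$ in $X>0$. If moreover $\fm\{0\}>0$, then $Q'(0)\ge0$ and $W(0)+ZQ'(0)=0$.
\end{lem}

\begin{proof}
\textbf{1.} By interpolation $Y$ is bounded in $L^2_{\rm loc}$, so \eqref{ids} bounds $J$ and $H$ in $W^{1,1}_{\rm loc}$. The value $Y(0)$ is also bounded. If $Q(0)>\omega^2$, this follows from the proof of Lemma \ref{shock}(a). Otherwise it follows from the bound on $H(0)$ and the boundary condition
\begin{equation}\label{bc2}
\psi(0)=(-iZ+o(1))\,h\psi'(0)+O(|\xi(0)|).
\end{equation}

Now let $J,H$ denote the a.e.\ limits, which have locally bounded variation, and let $J_0,H_0$ be the limits of the values at $0$. Then \eqref{ids} becomes
\begin{equation}\label{limids}
dJ=W\fm,\qquad dH=-Q'\fm+2WJ\,dX,\qquad H\,dX=2(\omega^2-Q)\fm ,
\end{equation}
where the atoms of $dJ$ and $dH$ at $0$ are $J(0+)-J_0$ and $H(0+)-H_0$. It follows that $|h\psi'|^2dX\to(\omega^2-Q)\fm$. This limit is nonnegative, which proves (a). By Cauchy--Schwarz, $|J|\,dX\le k\fm$. In particular $J=H=0$ a.e.\ on $\{Q\ge\omega^2\}$.

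\textbf{2.} On compact subsets of $I$ the energy controls $|Y|^2$. So $Y$ is bounded there, and the convergence to $J,H$ is uniform. We have $F_\pm=H/2k\mp J$, and (b) follows from \eqref{limids} and $k'=-Q'/2k$.

\textbf{3.} At a simple zero $1/k$ is integrable. So $F_\pm$ have finite limits, and $H=k(F_++F_-)\to0$. If the zero is interior, then $H$ has no jump there. Hence $\fm$ has no atom, and $J$ is continuous. Since $J=0$ on the other side, $F_+=F_-$.

If $Q(0)=\omega^2$, then \eqref{bc2} gives $H_0\ge0$ and $J_0=ZH_0$. When $0$ is a simple zero and an end of $I$, we have $Q'(0)<0$ and $0=H_0-Q'(0)\fm\{0\}$. Thus $H_0=\fm\{0\}=0$, and $J(0+)=0$. When $0\in I$, the assertion follows directly from \eqref{bc2}. This proves (c).

\textbf{4.} In (d) we have $J=H=0$ a.e., and the first assertion follows from \eqref{limids}. If $\fm\{0\}>0$, then $Q(0)=\omega^2$, and the atoms give $H_0=Q'(0)\fm\{0\}$ and $ZH_0=-W(0)\fm\{0\}$.
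\end{proof}

\begin{rem}\label{local}
The proof is local. It uses only the convergence of $\Re P$ and $W$ in $C^1_{\rm loc}$ and the form of the boundary condition. It applies equally when the limiting boundary condition is $\psi(0)=0$; then $Z=0$ and $\cR=1$.
\end{rem}

\section{Matching arguments at critical points}\label{match}

A top can amplify the waves that pass near it even when $\sigma>\Gamma(X_c)$. To deal with this we need rates of convergence in addition to Lemma \ref{measure}.

We assume \eqref{seq} with $\sigma<\infty$, and put
\[
\nu=(\zeta-i\omega)/h,\qquad \rho=(h+|\zeta-i\omega|)^{1/2}.
\]
In this section, critical points are understood to lie on the level $Q=\omega^2$. We allow two kinds of sequences $(Y,\xi)$.
\begin{itemize}
\item \emph{Eigenfunctions}: decaying solutions with $\cV=0$.
\item \emph{Solutions with a source} at a fixed top $X_0$, where we require $a(X_0)\ge\sigma$ and $\nu$ bounded. If $X_0=0$, these are decaying solutions with no boundary condition. If $X_0>0$, they solve \eqref{scalar} on each side of $X_0$, are multiples of the decaying solution on the right, and satisfy $\cV=0$; the functions $\psi$ and $\xi$ are continuous, but $\psi'$ may jump.
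\end{itemize}
Estimate \eqref{xi} and the interpolation bound hold for both kinds. We normalize by $\int\varpi|\psi|^2=1$. Then $\int\varpi|Y|^2\le C$ and $|\xi|\le Ch^N$. Gronwall's inequality on intervals of length $h$ gives $|Y|\le C(h\lambda)^{-1/2}$, and so $f/h=O(h^8\lambda^{1/2})$.

\subsection{Wave amplitudes}

Consider a region with a length scale $\ell=\ell(X)$ on which
\[
|P+k^2|\le k^2/2,\qquad |\partial_X^jP|\le C_jk^2\ell^{-j},\qquad h/k\ell\ \text{ is small}.
\]
Put $\hat s=i\sqrt{-P}$. Define $\varsigma_\pm$ by three iterations of the map $\varsigma\mapsto\pm i\sqrt{h\varsigma'-P}$, starting from $\pm\hat s$. Each iteration gains a factor $h/k\ell$, so
\[
\varsigma_\pm=\pm\hat s-\frac{h\hat s'}{2\hat s}+O\Big(\frac{h^2}{k\ell^2}\Big),\qquad
h\varsigma_\pm'+\varsigma_\pm^2-P=O\Big(\frac{h^4}{k^2\ell^4}\Big).
\]
The amplitudes $A_\pm=\hat s^{-1/2}(h\psi'-\varsigma_\pm\psi)$ satisfy $|A|:=|A_+|+|A_-|\asymp k^{1/2}|\psi|+k^{-1/2}|h\psi'|$. Differentiation gives
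\begin{equation}\label{amp}
A_\pm'=\Big(\mp\frac{\hat s}h+O\Big(\frac h{k\ell^2}\Big)\Big)A_\pm
+O\Big(\frac{h^3}{k^3\ell^4}\Big)|A|+O\Big(\frac{h^8\lambda^{1/2}}{k^{1/2}}\Big),\qquad
\frac{\Re\hat s}{h}=\frac{W}{2\Im\hat s}.
\end{equation}

On compact subsets of a component $I$ of $\{Q<\omega^2\}$ we take $\ell=1$. There $|A_\pm|^2\to2F_\pm$. Moreover, a bound $O(\rho^j)$ with $j\le4$ for either amplitude at one point of $I$ implies the same bound at every other fixed point. We say that $A_+$ is \emph{emitted} by the left end of $I$, and $A_-$ by the right end.

\begin{lem}\label{absorb}
Let $e$ be an end of $I$. Suppose that $e$ is a degenerate critical point with $\sigma>a(e)$, or that $e=\infty$ and $\sigma>0$, or that $e=\infty$ and $Q(\infty)<\omega^2$. Then the amplitude emitted by $e$ is $O(\rho^4)$ at each fixed point of $I$.
\end{lem}

\begin{proof}
\textbf{1.} Let $e=\infty$ and $Q(\infty)<\omega^2$. Take $\ell=1$. The first two error terms in \eqref{amp} carry a factor $\lambda$, because all derivatives of $P$ do. Also $\Re\hat s/h\ge-C\lambda$, and $A_-\to0$ as $X\to\infty$. Integrating from infinity gives $A_-=O(h^3)$.

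\textbf{2.} In the remaining cases $k^2$, $(k^2)'$ and $(k^2)''$ tend to $0$ at $e$. We claim that $k'\to0$. Indeed, near $e$ we have $|(k^2)''|\le\delta^2$. Taylor's formula with increment $-(k^2)'/\delta^2$, which stays in that neighborhood when $X$ is close to $e$, and the inequality $k^2\ge0$ give $|k'|\le\delta$.

Fix $X_1$ near $e$, and move toward $e$ until $k$ first equals $\rho^{1/10}$. On this region take $\ell=k^2$. Then $h/k\ell^2\le\rho^{3/2}$, and the last two terms of \eqref{amp} are $O(\rho^4)(|Y|+\lambda^{1/2})$. Also $\int|Y|^2\le C$ over the region. Since $|k'|\le\delta$, it contains a point $X_2$ at which $k\le2\rho^{1/10}$ and $|A|\le C\rho^{-1}$.

The emitted amplitude is damped at a rate at least $c/k$ as it moves away from $e$, with $c$ independent of $\delta$. Between $X_2$ and $X_1$ we have $\int dX/k\ge\delta^{-1}\log(k(X_1)/k(X_2))$. By Duhamel's formula the amplitude at $X_1$ is $O(\rho^{c/(10\delta)-1}+\rho^4)$. Take $\delta$ small.
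\end{proof}

\subsection{Passage over a top}

At a top $X_c$ put $\alpha_c=(\sigma-a(X_c))/\Lambda$ and $d=|X-X_c|$. On each side of $X_c$, let $\Aout$ be the amplitude emitted by $X_c$ and $\Ain$ the other one. There is only one side if $X_c=0$.

For convergent $\nu$, the limit of \eqref{scalar} in the variable $z=(X-X_c)/h^{1/2}$ is Weber's equation
\begin{equation}\label{weber}
\Psi_{zz}=\big(-\omega^2\Lambda^2z^2+2i\omega(\nu-a(X_c))\big)\Psi .
\end{equation}
Its outgoing solution on $z\ge0$ is the parabolic cylinder function
\[
\Psi_\nu(z)=D_j\big(e^{i\pi/4}\sqrt{2\omega\Lambda}\,z\big)\sim Cz^je^{-i\omega\Lambda z^2/2},\qquad
\nu=a(X_c)-(j+\tfrac12)\Lambda .
\]
As functions of $j$, $D_j'(0)$ vanishes exactly at $j=0,2,4,\dots$ and $D_j(0)$ exactly at $j=1,3,5,\dots$, and these zeros are simple \cite{O}. We call the values of $\nu$ with $j=0,1,2,\dots$ the \emph{resonances} of $X_c$, keeping only odd $j$ if $X_c=0$. The largest resonance is $\Gamma(X_c)$.

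\begin{defn}\label{conc}
The sequence \emph{concentrates} at $X_c$ if, along a subsequence, $\nu$ converges and constant multiples of $\psi(X_c+h^{1/2}z)$ converge in $C^1_{\rm loc}$ on each closed side to $c_\pm\Psi_{\lim\nu}(|z|)$, with the constants $c_\pm$ not all zero.
\end{defn}

If there is no source at $X_c$, concentration forces $\lim\nu$ to be a resonance. Indeed, the limit is $C^1$ if $X_c>0$, and by \eqref{bc2} it vanishes at $z=0$ if $X_c=0$. (The multiples used below are bounded by $C\rho^{-6}$, so $\xi(0)$ remains negligible; we include this bound in the definition.)

\begin{lem}\label{top}
Let $-2<\alpha<\min(\alpha_c,2)$, and suppose that the sequence does not concentrate at $X_c$. Fix $d_0$ small, and let $b=\rho^4+\max_{d=d_0}|\Ain|$. Then $|\Aout|\le Cb\rho^{2\alpha}$ at $d=d_0$. If $\alpha<0$, then also $\|\psi\|_{L^2(d<d_0)}\le Cb\rho^{2\alpha}$.
\end{lem}

\begin{proof}
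\textbf{1.} In this proof put $z=(X-X_c)/\rho$, $\hbar=h/\rho^2\le1$ and $\Psi(z)=\rho^{1/2}\psi$. For $K$ large and $d_0$ small, \eqref{amp} holds on $K\rho\le d\le d_0$ with $\ell=d$. There
\[
h/k\ell\le C\hbar z^{-2},\qquad \Re\hat s/h\ge\alpha/d .
\]
Let $\cN_0$ be the $L^2$ norm of $(\Psi,\hbar\Psi_z)$ on $|z|\le2K$. On each side choose a point with $K\le|z|\le2K$ at which $|A|\le C_K\cN_0$. Let $\cN$ be the supremum of $|z|^{-\alpha}|\Ain|+|z|^\alpha|\Aout|$ between those points and $d=d_0$.

Integrate the equation for $\Aout$ outward and the one for $\Ain$ inward. The coupling term is at most $C\hbar^3|z|^{-6}|A|/d$, and $|A|\le\cN z^2$. We obtain
\begin{equation}\label{inout}
|z|^\alpha|\Aout|\le C_K(\cN_0+b\rho^\alpha)+CK^{-2}\cN,\qquad
|\Ain|\le C_{d_0}\,b\rho^\alpha|z|^\alpha+C\hbar^3|z|^{-4}\cN ,
\end{equation}
with $C$ independent of $K$. The contribution of $f$ is included in the terms containing $b$, since $h^8\le\rho^{16}$. For $K$ large it follows that $\cN\le C(\cN_0+b\rho^\alpha)$. As $|\psi|^2\le C|A|^2/d$, both assertions will follow from $\cN_0\le Cb\rho^\alpha$.

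\textbf{2.} Suppose instead that $\cN_0/b\rho^\alpha\to\infty$ along a subsequence, and divide $\Psi$ by $\cN_0\ge\rho^6$. Then $\Psi$ is bounded in $L^2_{\rm loc}$ and, by interpolation, does not tend to $0$ there. It solves
\[
\hbar^2\Psi_{zz}=\rho^{-2}P\,\Psi+o(\hbar).
\]
If $X_c=0$ and there is no source, then $\Psi(0)=O(\rho)\hbar\Psi_z(0)+o(1)$.

Suppose $\hbar\to0$. Then $\nu$ is unbounded, so there is no source. We have $\rho^{-2}\Re P\to-\omega^2\Lambda^2z^2\pm2\omega$ along a subsequence, and the limit has only simple zeros, none at $z=0$. Also $\rho^{-2}\Im P/\hbar=W$ converges. By Remark \ref{local}, Lemma \ref{measure} applies. The incoming fluxes vanish by \eqref{inout}, so all fluxes vanish by parts (b) and (c) of that lemma. By (a) and (d), $\Psi\to0$ in $L^2_{\rm loc}$, a contradiction.

\textbf{3.} We may therefore assume that $\hbar$ has a positive limit and that $\nu$ converges. After a fixed dilation, a subsequence of $\Psi$ converges on each side to a solution of \eqref{weber}. The limit is not identically zero, and by \eqref{inout} its incoming amplitude is $O(|z|^{-4})$.

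On $z>0$, equation \eqref{weber} has a basis consisting of $\Psi_\nu$ and a solution asymptotic to $z^{-1-j}e^{i\omega\Lambda z^2/2}$. Their logarithmic derivatives have the two formal solutions of the Riccati equation as asymptotic expansions. So their incoming amplitudes are, respectively, $O(z^{-8-\alpha_c})$ and of exact order $z^{\alpha_c}$. Since $\alpha_c>-2$, only $\Psi_\nu$ can occur in the limit. Thus the sequence concentrates, contrary to hypothesis.
\end{proof}

\subsection{Matching on the half-line}

\begin{prop}\label{global}
Suppose that, for some $c>0$,
\begin{itemize}
\item[(H1)] $\sigma t_I-G_I\ge c\int_I\lambda\,dt$ for all closed rays;
\item[(H2)] $\sigma>\Gamma(X_c)-\Lambda/2$ at every critical point on the level $\omega^2$;
\item[(H3)] $\sigma>0$, or $dQ/d\lambda\ne0$ at $\lambda=0$.
\end{itemize}
Then every sequence of eigenfunctions, or of solutions with a source, concentrates at some top.
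\end{prop}

\begin{proof}
Suppose not, and let $\fm$ be a vague limit of $|\psi|^2dX$. By (H2), $\sigma>a$ at critical points other than tops, $\alpha_c>-1$ at interior tops, and $\alpha_c>-2$ at a top at the shock. Call a top \emph{amplifying} if $\alpha_c\le0$.

\textbf{1. The ends.} Each end $e$ of a component $I$ of $\{Q<\omega^2\}$ is of one of four kinds:
\begin{itemize}
\item[(A)] an end covered by Lemma \ref{absorb};
\item[(B)] a top, with exponent $\alpha_e$;
\item[(C)] $e=0\in I$, with $\cR(\omega)=0$;
\item[(D)] a simple zero of $Q-\omega^2$; or $e=0\in I$ with $\cR(\omega)\ne0$; or $e=\infty$ with $\sigma=0$ and $Q(\infty)=\omega^2$.
\end{itemize}
The emitted amplitude is $O(\rho^4)$ in case (A). In case (C) we have $k(0)Z=1$, and \eqref{bc} shows that it is $O(\rho^2)$. In case (B) with $\alpha_e>0$, Lemma \ref{top} with $b=O(1)$ shows that it is $O(\rho^{2\alpha})$ for every $\alpha<\min(\alpha_e,2)$.

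Suppose both ends are of kind (B) or (D). Take regular values $\tilde\omega\uparrow\omega$ and closed rays $\tilde I$ at these levels increasing to $I$, and put $\delta=\omega^2-\tilde\omega^2$. Near a top we use $k$ as the variable of integration, and
\[
\int_{\sqrt\delta}^{k_1}(k^2-\delta)^{-1/2}\,dk=\tfrac12\log(1/\delta)+O(1).
\]
So a top contributes $\alpha_e\log(1/\delta)+O(1)$ to $\sigma t_{\tilde I}-G_{\tilde I}$, and at least $c\log(1/\delta)$ to $\int_{\tilde I}\lambda\,dt$.

The contributions of an end of kind (D) converge to the corresponding finite quantities for $I$. At infinity this follows from (H3): $\lambda=0$ is a simple zero of $Q-\omega^2$ in the variable $\lambda$, and $a\,dX$ and $\lambda\,dX$ are smooth multiples of $d\lambda$.

\textbf{2. Amplifying tops.} Let $X_c$ be amplifying, and let $e$ be the other end of an adjacent component. By step 1 and (H1), $e$ is not of kind (D), and if it is of kind (B) then $\alpha_c+\alpha_e>0$. If it is of kind (C), then $X_c$ is interior and $\alpha_c>-1$.

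So in every case the amplitude arriving at $X_c$ is $O(\rho^j)$ for some $j$ with $-2\alpha_c<j\le4$. Lemma \ref{top}, with $\alpha$ just below $\alpha_c$, gives $\fm=0$ near $X_c$. In particular $\fm=0$ near the source, if there is one, and Lemma \ref{measure} applies everywhere else.

\textbf{3. The fluxes vanish.} By steps 1 and 2, ends of kinds (A), (B) and (C) emit no flux. At an end of kind (D) both fluxes have finite limits, and the emitted flux is at most the incident flux, multiplied by $\cR^2$ if $e=0\in I$. At finite ends this is Lemma \ref{measure}(c). At infinity, Lemma \ref{tail}(c) gives $F_--F_+\le2\vartheta k(F_++F_-)$, and $k\to0$.

Hence $F_\pm=0$ on $I$ unless both ends are of kind (D). In that case one round trip gives
\[
F_+\le F_+\lim e^{2(G_{\tilde I}-\sigma t_{\tilde I})}.
\]
The limit is less than $1$ by (H1). So again $F_+=0$, and then $F_-=0$.

\textbf{4. Conclusion.} By Lemma \ref{measure}(d), the restriction of $\fm$ to $X>0$ is carried by critical points with $a=\sigma$. These are amplifying tops, so the restriction vanishes. The same reasoning excludes an atom at $0$ if $Q'(0)=0$.

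If $Q(0)=\omega^2$ and $Q'(0)>0$, consider closed rays shrinking to the shock. For these, $t_I\sim4\omega k(0)/Q'(0)$ and $\log|\cR|\sim-2k(0)Z$, so
\begin{equation}\label{glide}
G_I/t_I\ \longrightarrow\ \Gamma_{\rm gl}:=a(0)-\frac{Z(\omega)Q'(0)}{2\omega},\qquad \omega^2=Q(0).
\end{equation}
By (H1), $\sigma>\Gamma_{\rm gl}$, that is, $W(0)+ZQ'(0)>0$. So there is no atom in this case either.

Thus $\fm=0$, and $Y\to0$ in $L^2_{\rm loc}$. Along a subsequence, $Y(L)\to0$ for almost every $L$. One of the three parts of Lemma \ref{tail} applies for large $L$ and gives $\int_L^\infty\varpi|Y|^2\to0$. This contradicts the normalization.
\end{proof}

\section{Construction of unstable zeros}\label{zeros}

In this section $\tau=i\omega/h+\nu$, with $\nu$ in a compact subset of $\Re\nu>0$. Then
\[
P=Q-\omega^2+2i\omega h(\nu-a)+O(h^2).
\]
Choose $L$ with $\sup_{[L,\infty)}a<\min\Re\nu$. By Lemma \ref{tail}(a), $J(L)<0$. Since $|h\psi'-i\psi|^2=|Y|^2-2J$, we can normalize the decaying solution by $h\psi'(L)-i\psi(L)=1$. Then $\cV$ is analytic in $\nu$, $|Y(L)|\asymp1$, and $|\xi(L)|\le Ch^N$.

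Let $Y^0$ be the solution of $h^2\psi''=P\psi$ with $Y^0(L)=Y(L)$. Square roots of $P$ are taken with nonnegative real part.

\begin{lem}\label{transfer}
Suppose that on $[0,L]$ the function $Q-\omega^2$ has only zeros of finite order, or vanishes identically. Let $\chi$ be the indicator of a finite union of intervals outside which $\Re\nu-a\ge c>0$. For a suitable $C$, put
\[
\cE=\exp\int_0^L\Big(\frac{\Re\sqrt P}{h}+\frac{C\chi}{(|Q-\omega^2|+h)^{1/2}}\Big)dX .
\]
There is $C_0$, independent of $N$, such that the following hold for $N>C_0$ and $h$ small.

a) $|Y(0)|\le h^{-C_0}\cE$ and $|Y(0)-Y^0(0)|+|\xi(0)|\le h^{N-C_0}\cE$.

b) If $\min\Re\nu>\sup a$, then $\log|\cV|=h^{-1}\int_0^L\Re\sqrt P\,dX+O(\log(1/h))$.
\end{lem}

\begin{proof}
\textbf{1.} Put $\varrho=|P|+h\chi\asymp|Q-\omega^2|+h$. For a solution of the scalar equation let $n^2=|h\psi'|^2+\varrho|\psi|^2$. Since $|P+|P||=2|P|^{1/2}\Re\sqrt P$, we have, away from the jumps of $\chi$,
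\[
|(\log n)'|\le h^{-1}\Re\sqrt P+\tfrac12\chi\varrho^{-1/2}+\tfrac12|\varrho'|/\varrho .
\]
The jumps cost bounded factors. Because $Q$ is monotone on each side of each zero, $\int|P'|/\varrho\le C\log(1/h)$, with $C$ independent of $N$.

So the scalar propagator over any subinterval is bounded by a fixed power of $1/h$ times the corresponding part of $\cE$. The backward propagator for $\xi$ is bounded, and the coupling is $O(h^{N-1})$. Duhamel's formula and Gronwall's inequality give (a).

\textbf{2.} For (b) take $\chi=0$; now $\Im P\ge ch$. Divide $[0,L]$ into finitely many intervals on each of which $Q-\omega^2$ does not change sign. On one of them, consider the scalar solution with data $(1,-\sqrt P)$ at the right end. Since
\[
h(\bar\psi\,h\psi')'=|h\psi'|^2+P|\psi|^2 ,
\]
the number $-\bar\psi\,h\psi'$ stays, as $X$ decreases, in the closed convex cone generated by $1$ and the values of $P$.

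If $Q\ge\omega^2$, this cone has opening at most $\pi-c$ and contains $\sqrt P$. If $Q\le\omega^2$, it lies in the upper half plane, and $\Im\sqrt P\ge c|\sqrt P|$. In both cases $\varphi=\sqrt P\psi-h\psi'$ satisfies $|\varphi|\ge c|\sqrt P\psi|$. From $h\varphi'=-\sqrt P\varphi+h(\sqrt P)'\psi$ we get
\[
(\log|\varphi|)'=-h^{-1}\Re\sqrt P+O(|P'/P|).
\]
So this solution grows across the interval by a factor at least $h^C\exp(h^{-1}\int\Re\sqrt P)$.

\textbf{3.} We show that $Y^0$ grows in the same way. The backward propagator $\cT$ of the interval preserves the cone $J\le0$. On this cone the functional $l(Y)=h\psi'-i\psi$ satisfies $|l(Y)|\ge|Y|$.

At the right end of the interval, $J(Y^0)\le-ch|Y^0|^2$. This follows by integrating $J'=W|\psi|^2$ over the next length $h$, or from Lemma \ref{tail}(a) at $X=L$. Therefore $Y^0+Y^1$ lies in the cone, and $l(\cT Y^0+\cT Y^1)\ne0$, for every complex vector with $|Y^1|\le c_1h|Y^0|$. It follows that $|l(\cT Y^0)|\ge|l(\cT Y^1)|$ for all such vectors. Take for $Y^1$ a multiple of the data in step 2.

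Multiplying over the intervals gives $|Y^0(0)|\ge h^C\cE$. After increasing $C_0$, part (b) follows from (a) and Lemma \ref{shock}(b).
\end{proof}

\subsection{Closed rays}

\begin{prop}\label{rayzeros}
If $I$ is a closed ray with $G_I>0$, then for all large $\eps$ there is a zero of $V$ with $\Re\tau=G_I/t_I+o(1)$.
\end{prop}

\begin{proof}
\textbf{1.} The level is regular, so the turning points are simple and finite in number. Take $L$ beyond them. We use the classical Airy connection formulas, which are valid for smooth coefficients (\cite{La}; \cite[Chapter 11]{O}).

For a turning point $X_*$, let $\Theta(X)$ be the integral over the segment between $X_*$ and $X$ of
\[
h^{-1}|Q-\omega^2|^{1/2}\pm i\omega(\nu-a)|Q-\omega^2|^{-1/2},
\]
where $\pm$ is the sign of $Q-\omega^2$. The scalar equation has solutions $\psi_A,\psi_B$ which, after multiplication by $|Q-\omega^2|^{1/4}$, have the form
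\[
\begin{array}{c|cc}
&Q>\omega^2&Q<\omega^2\\ \hline
\psi_A&e^{-\Theta}(\tfrac12+o(1))&\cos(\Theta-\tfrac\pi4)+o(1)\\[2pt]
\psi_B&e^{\Theta}(1+o(1))&-\sin(\Theta-\tfrac\pi4)+o(1)
\end{array}
\]
These formulas, and the corresponding ones for $h\psi'$, hold uniformly in $\nu$ on compact subsets of the two adjacent intervals.

\textbf{2.} By Proposition \ref{noturn}, $Y^0(L)$ is a multiple of $(1,-s)+o(1)$. We follow it to the left. In each interval where $Q>\omega^2$, the component that decays to the left contributes $o(1)$ once the exponential growth is divided out. If $Q(L)<\omega^2$, the solution is to leading order a multiple of $\psi_A+i\psi_B$ at the last turning point, so the growing component is present.

A solution that grows toward the right end of a closed ray $I'$ is, to leading order, a multiple of $\psi_A$ there. Put
\[
\Theta_{I'}=\frac1h\int_{I'}k\,dX-\frac i2\int_{I'}(\nu-a)\,dt .
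\]
If $0\notin I'$, this solution equals $(\sin\Theta_{I'}+o(1))\psi_A+(\cos\Theta_{I'}+o(1))\psi_B$ in the basis of the left end. So the growing component acquires the factor $\cos\Theta_{I'}$.

If $0\in I'$, then $\psi(0)+iZh\psi'(0)$ is a nonvanishing multiple of $1+i\cR e^{-2i\Theta_{I'}}+o(1)$. If instead $Q(0)>\omega^2$, the shock contributes the nonzero factor $b_1-sb_2$.

Lemma \ref{transfer}(a), with $\chi=1$, allows us to replace $Y^0$ by $Y$. We conclude that $\cV$ is a nonvanishing analytic multiple of
\begin{equation}\label{prod}
\prod_{I'}\big(1+c_{I'}(h)\,e^{G_{I'}-\nu t_{I'}}\big)+o(1),\qquad |c_{I'}(h)|=1,
\end{equation}
where $I'$ runs over the closed rays on this level. Every sequence $h\to0$ has a subsequence along which the $c_{I'}$ converge. The limit of \eqref{prod} then has a zero with $\Re\nu=G_I/t_I$ and $|\Im\nu|\le\pi/t_I$, and Hurwitz's theorem applies.
\end{proof}

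\subsection{Tops}

\begin{prop}\label{topzeros}
Suppose that $\Gamma>\max(0,\sup_IG_I/t_I)$, and that $\Gamma$ is attained at a top $X_0$ but at no critical point other than tops. Then for all large $\eps$ there is a zero $\tau=i\eps\,Q(X_0)^{1/2}+\Gamma+o(1)$.
\end{prop}

\begin{proof}
\textbf{1.} Let $\omega^2=Q(X_0)$. The critical points other than tops form a closed set, and $a\to0$ at infinity. So for some $\delta_0\in(0,\Gamma)$ we have $a<\Gamma-\delta_0$ on that set. Only finitely many tops have $a\ge\Gamma-\delta_0$, since an accumulation point of tops is degenerate.

For small $\delta$, therefore, (H1)--(H3) hold whenever $\sigma\ge\Gamma-\delta$, and the circle $|\nu-\Gamma|=\delta$ contains no resonance of any top. We also take $\delta<\Lambda(X_0)/2$. Suppose that $V\ne0$ on the closed disk for a sequence $h\to0$.

\textbf{2.} Let $X_0>0$. Since $V\ne0$, there is a unique solution with a source at $X_0$ for which $h^{1/2}\psi'$ jumps by $1$. The function $\varphi_h(\nu)=\psi(X_0)$ is analytic on the disk.

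Apply Proposition \ref{global} to any convergent sequence of values of $\nu$ on the circle. Concentration can occur only at $X_0$. As $\psi$ is continuous and $\Psi_\nu(0)\ne0$, we have $c_+=c_-$. Hence
\[
\varphi_h(\nu)\to\frac{\Psi_\nu(0)}{2\,\partial_z\Psi_\nu(0)}
\]
uniformly on the circle. The limit has exactly one pole in the disk, a simple one at $\nu=\Gamma$. This contradicts $\oint\varphi_h\,d\nu=0$.

If $X_0=0$, use the decaying solution and $\varphi_h=h^{1/2}\psi'(0)/\cV$. By \eqref{bc} the limit is now $\partial_z\Psi_\nu(0)/(b_1\Psi_\nu(0))$, which again has a simple pole at $\Gamma$.
\end{proof}

\subsection{Degenerate critical points}\label{degenerate}

\begin{prop}\label{degzeros}
Suppose that $Q$ is constant or has no flat critical point, and that $\Gamma=a(X_0)>0$ at a degenerate critical point $X_0$. Then $\liminf_{\eps\to\infty}g(\eps)\ge\Gamma$.
\end{prop}

\begin{proof}
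\textbf{1.} Let $\omega^2=Q(X_0)$ and $\nu_1=1+\sup a$. For small $\delta$ let
\[
\cD=\{\Gamma-\delta<\Re\nu<\nu_1+1,\ |\Im\nu|<1\},
\]
and take $L$ so that $a<\Gamma/2$ on $[L,\infty)$.

Suppose first that $Q$ is not constant. Then $Q-\omega^2$ has finitely many zeros in $[0,L]$, and $a\le\Gamma$ at those which are degenerate critical points. Let $l\ge3$ be the highest order of a degenerate zero at which $a=\Gamma$. Let $F$ be a union of small intervals around the degenerate zeros with $a<\Gamma$. We may assume that $a\le\Gamma-2\delta$ on $F$. If $Q$ is constant, put $l=\infty$ and $F=\emptyset$.

In both cases, with $F^c=[0,L]\setminus F$,
\[
\int_{F^c}(|Q-\omega^2|+h)^{-1/2}dX\asymp n_h:=h^{1/l-1/2}\gg\log(1/h).
\]
Suppose that $\cV$ has no zero in $\cD$ for a sequence $h\to0$. On $F$ we have $\Im P\ge ch$, so
\[
U_h(\nu)=\frac1{n_h}\Big(\log|\cV(\nu)|-\frac1h\int_F\Re\sqrt{P(\nu)}-\frac1h\int_{F^c}\Re\sqrt{P(\nu_1)}\Big)
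\]
is harmonic in $\cD$. It is bounded above uniformly in $h$, by Lemma \ref{transfer}(a) with $\chi=1_{F^c}$ and the estimate
\[
\big|\Re\sqrt{P(\nu)}-\Re\sqrt{P(\nu_1)}\big|\le Ch(|Q-\omega^2|+h)^{-1/2}.
\]

\textbf{2.} Near $\nu_1$, Lemma \ref{transfer}(b) gives $U_h=\Re\varphi_h+o(1)$, where $\varphi_h$ is analytic, $\varphi_h(\nu_1)=0$, and
\[
\partial_\nu\varphi_h=\frac{i\omega}{n_h}\int_{F^c}P^{-1/2}dX+o(1).
\]
If $l<\infty$, only the zeros of order $l$ contribute to the limit. Rescaling by $h^{1/l}$ on each side of each of them, we find $\varphi_h\to\varphi$, where
\[
\partial_\nu\varphi=i\omega\sum_j\int_0^\infty\big(c_jz^l+2i\omega(\nu-\Gamma)\big)^{-1/2}dz=C_1(\nu-\Gamma)^{1/l-1/2}
\]
for certain real $c_j\ne0$. Here $C_1\ne0$, because for $\nu>\Gamma$ all the integrands have positive real part.

If $Q$ is constant, then $\Gamma=\max a$ and $\partial_\nu\varphi=i\omega\int_0^L(2i\omega(\nu-a))^{-1/2}dX$.

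In both cases $\varphi$ continues analytically to $\Re\nu>\Gamma$, and $|\partial_\nu^2\varphi|\to\infty$ as $\nu\downarrow\Gamma$.

\textbf{3.} By Harnack's theorem, a subsequence of $U_h$ converges to a harmonic function on $\cD$. It equals $\Re\varphi$ near $\nu_1$, and hence on all of $\cD\cap\{\Re\nu>\Gamma\}$. But it is smooth at $\Gamma\in\cD$, a contradiction. So $V$ has a zero in $\cD$ for all small $h$, and $\delta$ was arbitrary.
\end{proof}

\section{The Stability and Instability Theorem}

\begin{theo}\label{main}
Let Assumptions \ref{thermo}--\ref{vN} hold, and let $\Gamma$ be defined by \eqref{formula}.

a) For every $\delta>0$ there is $R_0$ such that $V(\tau,\eps)\ne0$ whenever $\Re\tau\ge\Gamma+\delta$ and $|\tau|+\eps\ge R_0$.

b) Suppose that $Q$ is constant or has no flat critical point, as is the case when the functions in Assumption \ref{thermo} are analytic. Then $g(\eps)\to\Gamma$ as $\eps\to\infty$. In particular, if $\Gamma>0$, every sufficiently large wavenumber is unstable.

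c) If \eqref{strict} holds, there is $R_0$ such that $V(\tau,\eps)\ne0$ whenever $\Re\tau\ge0$ and $|\tau|+\eps\ge R_0$.
\end{theo}

\begin{proof}
\textbf{1.} If (a) or (c) fails, there is an unbounded sequence of zeros in the stated half plane. By Proposition \ref{noturn} a subsequence satisfies \eqref{seq}, and $\sigma<\infty$ by Lemma \ref{shock}(b).

In both cases (H1)--(H3) hold, and $\sigma>\Gamma(X_c)$ at every critical point. By Proposition \ref{global} the eigenfunctions concentrate at a top $X_c$. Then $\lim\nu$ is a resonance, so $\sigma=\lim\Re\nu\le\Gamma(X_c)$. This contradiction proves (a) and (c).

\textbf{2.} For (b) it remains to prove $\liminf g\ge\Gamma$. By Proposition \ref{rayzeros} we may assume $\Gamma>\max(0,\sup_IG_I/t_I)$. The function $\Gamma(X_c)$ is continuous on the critical set and is at most $a$, which tends to $0$ at infinity. So it attains the value $\Gamma$.

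It cannot do so at a point with $Q''>0$, because the closed rays shrinking to such a point have $G_I/t_I\to a(X_c)$. (If $X_c=0$, note that $\cR\to1$ while $t_I$ has a positive limit.) If it does so at a degenerate point, we apply Proposition \ref{degzeros}. Otherwise we apply Proposition \ref{topzeros}.
\end{proof}

\begin{rem}\label{compare}
Suppose that $0\in I$ and that $p,T,\Delta F$ derive from an internal energy. In the notation of \cite[\S5]{LWZ1}, a direct computation gives
\[
t_I=\beta_3,\qquad \beta_2=\int_Ia\,dt+\log\frac{\omega+\kappa k}{\omega-\kappa k}(0),\qquad
\cR=\frac{L_2}{L_1}\,\frac{\omega+\kappa k}{\omega-\kappa k}(0).
\]
Thus $e^{G_I}=|L_2/L_1|e^{\beta_2}$ is Erpenbeck's quantity. For a type I profile with $dQ/d\lambda\ne0$ at equilibrium, \eqref{strict} says that this quantity is less than $1$ for $Q(0)<\omega^2\le Q(\infty)$ and that $\Gamma_{\rm gl}<0$ in \eqref{glide}. These identities are not used in the proofs.
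\end{rem}

\subsection{Application: small heat release}

Consider an ideal polytropic gas, so that $p=p(v,S)$, $pv=RT$ and $c_0^2=\gamma pv$ with $\gamma>1$. Let
\[
\Delta F=q,\qquad r=-k_0\lambda e^{-E/RT}.
\]
We fix the shock, with upstream Mach number $M>1$, and let $q$ vary. Put
\[
\Xi_1=(2-\gamma)M^2-3,\qquad
\Xi_2=(\gamma-1)(M^2-1)\Big(\frac E{RT_+}-1\Big)-(2M^2-1)\,\Xi_1 .
\]

\begin{theo}\label{smallq}
a) If $\Xi_1<0$ or $\Xi_2<0$, there is $q_0>0$ such that, for $0<q\le q_0$, $V$ has no zero with $\Re\tau\ge0$, $\eps\ge0$ and $(\tau,\eps)\ne(0,0)$.

b) If $\Xi_1>0$ and $\Xi_2>0$, then for every $q>0$ for which the strong detonation exists, all sufficiently large wavenumbers are unstable.
\end{theo}

\begin{proof}
\textbf{1. The coefficients.} The profile equations give $p_S\Phi=-p_v\eta vu_x$, so $u_x>0$. Since $vT_v=-(\gamma-1)T$, we find
\[
2a=(\gamma-1)\Big(\frac E{RT}-1\Big)\eta u_x,\qquad uQ_x=c_0^2\big(1-(\gamma+2)\kappa^2\big)u_x .
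\]
With $\Delta=2\gamma M^2-\gamma+1$, the shock relations are
\[
\kappa_+^2=\frac{(\gamma-1)M^2+2}{\Delta},\qquad \kappa_+^2\Big(\frac{v_-}{v_+}-1\Big)=\frac{2(M^2-1)}{\Delta}.
\]
Let $\omega^2=Q(0)$. Substitution in \eqref{Z} and \eqref{glide} gives
\[
Z=\frac{\kappa_+(2M^2-1)}{\omega},\qquad
1-(\gamma+2)\kappa_+^2=\frac{\gamma+1}{\Delta}\,\Xi_1,\qquad
\Gamma_{\rm gl}=\frac{(\gamma+1)u_x(0)}{2\Delta}\,\Xi_2 .
\]
In case (b) we thus have $Q'(0)>0$ and $\Gamma_{\rm gl}>0$, and Proposition \ref{rayzeros} applies to short closed rays.

For small $q$ the profile is smooth in $(\lambda,q)$, and $(v,u,S)$ is constant at $q=0$. Since $r$ is linear in $\lambda$, there are constants $a_1,Q_1$ with
\[
a=q\lambda(a_1+O(q)),\qquad Q'=q\lambda(Q_1+O(q)).
\]
Here $Q_1$ has the sign of $\Xi_1$, and $2\omega a_1-ZQ_1$ has the sign of $\Xi_2$. In case (a) we can therefore choose $\vartheta$ with
\begin{equation}\label{choice}
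\vartheta<Z,\qquad \vartheta Q_1-2\omega a_1>0 .
\end{equation}
Indeed, take $\vartheta$ large and negative if $\Xi_1<0$, and just below $Z$ if $\Xi_2<0$. Suppose now that there is a sequence of zeros $(\tau,\eps)\ne(0,0)$ with $q\downarrow0$.

\textbf{2. Bounded frequencies.} Translation invariance gives $A_xw_{xx}+Bw_x=0$, and so
\[
\theta(0)\cdot w_x(0)=-\int_0^\infty\theta\cdot A_x^{-1}(\tau+i\eps A_y)w_x\,dx .
\]
By section \ref{exact}, $V/|(\tau,\eps)|$ is therefore continuous in $q$ and in polar coordinates, down to radius zero.

At $q=0$ we have $\theta=e^{\eps\mu_1x}\hat T_1$, whose fifth entry vanishes, so the integrand is zero. Then $V/|(\tau,\eps)|=\eps^2L_1/|(\tau,\eps)|^2$, which is bounded away from zero by Assumption \ref{vN}. So the frequencies tend to infinity. By Proposition \ref{noturn}, we may assume that $\zeta\to i\omega$.

\textbf{3. High frequencies.} At $q=0$, in the variables of section \ref{appcoef}, the acoustic plane is invariant for the transposed system, which has constant coefficients on it. By the last statement of Lemma \ref{block}, this remains true throughout the proof of Proposition \ref{normal}. Smoothness in $q$ then shows that $P_2=O(q)$ and that the coefficients of $Y$ in $f,f_1$ are $O(qh^N\lambda)$. Consequently $|\xi|\le Cqh^N\|\lambda^{1/2}Y\|_{L^2}$.

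Estimates \eqref{err} and \eqref{interp} now hold with the weight $\varpi=\Re\tau+q\lambda$ and $L=0$. We may take $\delta$ arbitrarily small, since $P\to0$ uniformly. By \eqref{choice} we have $W+\vartheta\Re P'\ge c\varpi$, and also $|W|\le C\varpi$. Integrating \eqref{mult} over $[0,\infty)$ as in Lemma \ref{tail}(c), and using \eqref{bc2}, we obtain
\[
c\int_0^\infty\varpi|Y|^2\le(\vartheta H-J)(0)
\le-\tfrac12(Z-\vartheta)|h\psi'(0)|^2+C|\xi(0)|^2\le Ch^{2N}\int_0^\infty\varpi|Y|^2 .
\]
Hence $Y=0$ and $\xi=0$, which is impossible.
\end{proof}

\appendix
\section{Appendix}

\subsection{ZND equations}

With $D_t=\partial_t+\mathbf u\cdot\nabla$, the equations are
\begin{equation}\label{ZND}
D_tv=v\nabla\cdot\mathbf u,\qquad D_t\mathbf u+v\nabla p=0,\qquad D_tS=\Phi,\qquad D_t\lambda=r .
\end{equation}
The unknown in \eqref{sys} is $\phi=(\dot v,\dot u,\dot U,\dot S,\dot\lambda)$, where $\dot U$ is the velocity along the transverse wave vector. The coefficients are \cite{Er1,LWZ1}
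\begin{equation}\label{coef}
\begin{gathered}
A_x=\begin{pmatrix}u&-v&0&0&0\\vp_v&u&0&vp_S&vp_\lambda\\0&0&u&0&0\\0&0&0&u&0\\0&0&0&0&u\end{pmatrix},\qquad
A_y=\begin{pmatrix}0&0&-v&0&0\\0&0&0&0&0\\vp_v&0&0&vp_S&vp_\lambda\\0&0&0&0&0\\0&0&0&0&0\end{pmatrix},\\
B=\begin{pmatrix}-u_x&v_x&0&0&0\\p_x+v(p_v)_x&u_x&0&v(p_S)_x&v(p_\lambda)_x\\0&0&0&0&0\\-\Phi_v&S_x&0&-\Phi_S&-\Phi_\lambda\\-r_v&\lambda_x&0&-r_S&-r_\lambda\end{pmatrix}.
\end{gathered}
\end{equation}

\subsection{The stability function of the shock}\label{appV}

Put $\dot p=p_v\dot v+p_S\dot S+p_\lambda\dot\lambda$. The eigenvectors $T_1,T_2$ belonging to $\mu_1,\mu_2$ are given by
\begin{equation}\label{T}
T_{1,2}\cdot\phi=\mp\frac{\kappa s}{um}\dot p+\frac\zeta u\dot u-i\dot U .
\end{equation}
In the rest of this subsection, unmarked quantities are evaluated at $0+$. The jump vectors are
\begin{equation}\label{jump}
\begin{gathered}
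h_t=\frac{v_--v_+}{v_-\eta}\Big(\frac{\ell_+-2\eta}{m},\ \ell_+-\eta,\ 0,\ -\frac{m\eta(v_--v_+)}{T},\ 0\Big),\\
h_y=(0,0,u_--u_+,0,0),\qquad \ell_+=2-\kappa^2(v_--v_+)p_S/T .
\end{gathered}
\end{equation}
The functions $L_j=-T_j\cdot(\zeta h_t+ih_y)$ are then
\begin{equation}\label{L}
L_j=-\frac{u_--u_+}{\eta u_+u_-}\,\tilde L_j,\qquad
\tilde L_{1,2}=\ell_+\zeta(\zeta\pm\kappa s)+\eta(u_+u_--\zeta^2).
\end{equation}
Since $\zeta^2-\kappa^2s^2=\eta(\zeta^2-u^2)$, we have
\begin{equation}\label{b}
\begin{gathered}
(\zeta\mp\kappa s)\tilde L_{1,2}=\eta(b_1\mp sb_2),\\
b_1=\zeta\big(\ell_+(\zeta^2-u^2)+u_+u_--\zeta^2\big),\qquad b_2=\kappa(u_+u_--\zeta^2).
\end{gathered}
\end{equation}
In particular $b_2/b_1=iZ(\omega)$ at $\zeta=i\omega$.

We check that $Z$ is finite and positive. The function $\tilde L_1$ is real on $\zeta\ge0$ and positive at $0$. By Assumption \ref{vN}, $\tilde L_1/\zeta^2$ therefore has a positive limit. The values $\tilde L_1(i\omega)$ are real for $\omega^2\ge Q(0)$, so they are negative on that whole range. At $\omega^2=Q(0)$ this says, by \eqref{b}, that the bracket in \eqref{Z} is positive. As $u_->u_+$, it follows that $\ell_+>1$, and the bracket increases with $\omega$.

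\subsection{Coefficients of the acoustic block}\label{appcoef}

We work with the $\phi$ system, for $\zeta\ne0,\pm u$. Put $d_1=-\eta u_x$ and $d_2=d_1/(\zeta^2-u^2)$, and define
\[
\Omega=\frac{u\dot u+v\dot p-i\zeta\dot U}{\zeta^2-u^2},\qquad
\tilde u=\dot u+u\Omega,\qquad \cB=u\tilde u+v\dot p,\qquad \cM=\frac{\tilde u}v+\frac{u\dot p}{c_0^2}.
\]
The new variables are $(\cM,\cB,\Omega,\dot S,\dot\lambda)$. The change is invertible, since
\begin{equation}\label{invert}
\eta\dot p=\cB/v-u\cM,\qquad \eta\tilde u=v\cM-u\cB/c_0^2,\qquad i\dot U=\cB/\zeta-\zeta\Omega .
\end{equation}

Write $\equiv$ for equality modulo multiples of $\Omega,\dot S,\dot\lambda$ whose coefficients are independent of $\eps$. After use of the equations for $\dot S$ and $\dot\lambda$, the mass and momentum equations read
\begin{gather*}
\Big(\frac{\dot u}v+\frac{u\dot p}{c_0^2}\Big)_x+\frac{\tau-2a}{c_0^2}\dot p+\frac{i\eps}v\dot U\equiv\frac{d_1}{uv}\dot u,\\
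\tau\dot u+(u\dot u+v\dot p)_x\equiv-\frac{vd_1}u\dot p,\qquad \tau\dot U+u\dot U_x+i\eps v\dot p=0 .
\end{gather*}
The last two give $(\tau+u\partial_x)\Omega\equiv-vd_2\dot p$. Therefore
\[
\cB_x+\tau\tilde u\equiv-\frac{v\zeta^2d_2}u\dot p,\qquad
\cM_x+\frac{\tau-2a}{c_0^2}\dot p+\frac{\eps}{\zeta v}\cB\equiv\frac{d_1}{uv}\tilde u-d_2\dot p .
\]
So the principal part is block diagonal. Insert \eqref{invert} and use $d_1+c_0^2d_2=s^2d_2$. This gives
\begin{align*}
h\cB_x&\equiv\Big(\frac{\zeta u}Q+O(h\lambda)\Big)\cB-\frac{\zeta v}\eta(1-h\zeta d_2)\,\cM,\\
h\cM_x&\equiv\Big(\frac{\zeta u}Q+O(h\lambda)\Big)\cM-\frac{s^2(1+h\zeta d_2)-2h\zeta a}{\zeta vQ}\,\cB .
\end{align*}
The product of the off-diagonal entries, which is the same for the transposed system, is
\begin{equation}\label{product}
(c_0/Q)^2\big(s^2-2h\zeta a+O(h^2)\big).
\end{equation}

In Proposition \ref{normal}, $\psi$ comes from the variable dual to $\cM$. On the acoustic plane we thus have, to leading order and up to a scalar factor,
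\[
\theta\cdot\phi=\psi\,\cM+\frac{h\psi'}{\zeta vc_0}\,\cB .
\]
Comparing coefficients of $\dot U$ with \eqref{T}, we see that $Y=(1,\mp s)$ corresponds to
\[
\theta=\frac{m(\zeta\mp\kappa s)}{\zeta^2-u^2}\,T_{1,2}.
\]
By \eqref{V} and \eqref{b}, the leading part of $hV$ on this plane is a nonvanishing multiple of $b_1\psi+b_2h\psi'$. This holds first for $s\ne0$ and then by continuity. Finally, $b_1-sb_2\ne0$ by \eqref{b} and Assumption \ref{vN}. This proves Proposition \ref{normal}(b).

\end{document}
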